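\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thm0}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\CP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\Zero}{\operatorname{Zero}}
\newcommand{\gap}{\operatorname{gap}}
\numberwithin{equation}{section}

\title{Zeros of Tutte polynomials and exact counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every complex number $\alpha$ we determine the complexity of deciding
whether $\alpha$ is a root of the chromatic polynomial of a given graph.
The problem is in $\mathsf P$, or $\mathsf{coNP}$-complete, or $\CP$-complete,
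and the last case occurs exactly at the irrational chromatic roots.
We prove the same trichotomy for the Tutte polynomial, outside two lines and
the Galois conjugates of the algebraic points of a bounded real region.
\end{abstract}

\maketitle

\section*{Introduction}

The chromatic polynomial $P(G;q)$ of a graph vanishes at a positive integer $q$
exactly when $G$ has no proper $q$-colouring. In 2008 Wallace asked which other
algebraic integers are \emph{chromatic roots}, that is, roots of some chromatic
polynomial (see~\cite{CM}). Jackson~\cite{Ja} had shown that every real chromatic
root lies in $\{0,1\}\cup(32/27,\infty)$. Qin and Zhang~\cite{QZ} recently proved
that there is no further obstruction: an irrational algebraic integer is a
chromatic root if and only if all its real conjugates exceed $32/27$.

Here we study the complementary question. Once a root is fixed, can one
recognize the graphs that have it? More generally, for a fixed point
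$(x,y)\in\C^2$, let $\Zero(x,y)$ be the problem of deciding whether the Tutte
polynomial $T(G;x,y)$ of a given graph is zero. Graphs may have loops and
multiple edges.

Jaeger, Vertigan and Welsh~\cite{JVW} classified the complexity of evaluating
$T(G;x,y)$. Goldberg and Jerrum~\cite{GJ} classified the complexity of its sign
at most rational points, and approximation at non-real points is studied
in~\cite{GGH,BHR}. These hardness proofs recover a value by interpolation or by
successive approximation. They do not apply to an oracle that only detects exact
zeros. Indeed $P(G;-1)$ is $\#\mathsf P$-hard to evaluate and never vanishes.
The hard cases of $\Zero(x,y)$ that we know from the literature come from the
existence of colourings and of nowhere-zero flows.

The relevant complexity class turns out to be $\CP$. Its standard complete
problem asks whether a Boolean circuit accepts exactly half of its inputs.
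Completeness always refers to polynomial-time many-one reductions.

\begin{thm0}\label{thm-chrom}
Let $\alpha\in\C$. The problem of deciding whether $P(G;\alpha)=0$ is
\begin{enumerate}
\item in $\mathsf P$, if $\alpha\in\{0,1,2\}$ or $\alpha$ is not a chromatic root;
\item $\mathsf{coNP}$-complete, if $\alpha$ is an integer $\ge3$;
\item $\CP$-complete in all remaining cases, that is, if $\alpha$ is an irrational
algebraic integer whose real conjugates all exceed $32/27$.
\end{enumerate}
\end{thm0}

If $\CP$ is contained in the polynomial hierarchy, then the hierarchy collapses.
Barring such a collapse, the graphs with $P(G;i)=0$, for instance, have no
characterization at any level of the hierarchy. Conclusions of this kind were
obtained for quantum amplitudes in~\cite{FGHP}, and for the equality cases of the
Alexandrov--Fenchel inequality in~\cite{CPk}.

Theorem~\ref{thm-chrom} concerns the line $y=0$ of the Tutte plane. To state the
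general result, put $q:=(x-1)(y-1)$. By a \emph{block} we mean a connected graph
with at least two edges whose cycle matroid is connected. Call a point
\emph{exceptional} if it is algebraic, $y\neq0$, and one of its Galois conjugates
lies in the real region
\[
\Omega:=\{(x,y)\in[-1,1]^2\mid (x-1)(y-1)\le 32/27\}.
\]

\begin{thm0}\label{thm-tutte}
Let $(x,y)\in\C^2$ be a non-exceptional point with $x\ne0$ and $y\ne1$.
Then $\Zero(x,y)$ is
\begin{enumerate}
\item in $\mathsf P$, if $(x,y)$ is not algebraic, or $T(B;x,y)\neq0$ for every
block $B$, or $q=1$, or $(x,y)\in\{(-1,0),(i,-i),(-i,i)\}$;
\item $\mathsf{coNP}$-complete, if $y=0$ and $q$ is an integer $\ge3$;
\item $\CP$-complete in all remaining cases.
\end{enumerate}
\end{thm0}

Thus, apart from the listed cases, a single vanishing block at an algebraic point
makes the problem as hard as it can be. The theorem does not determine the points
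at which some block vanishes, and it does not cover the whole plane. We leave the
following open.

\begin{problem}
Classify $\Zero(x,y)$ on the lines $x=0$ and $y=1$, and at the exceptional points.
\end{problem}

Let us describe the proof. Replacing an edge by a two-terminal graph changes $y$
into another element of the number field $K=\Q(x,y)$, and the elements so obtained
form a multiplicatively closed set $Y$. A smallest vanishing graph shows that
$0\in Y$, so the constraint ``different colours'' is available. Complete graphs
then turn multiplication into addition, because a vertex can share its colour with
at most one vertex of a clique. A convexity argument at the archimedean places of
$K$ shows that the resulting sums form a group. One can therefore cancel exactly
the contribution of all colours outside a fixed clique, even when $q$ is not an
integer. What remains is a signed count of list colourings with three colours,
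and such counts simulate circuits.

Several ingredients are borrowed. Modifying the edges at one vertex of a complete
graph is the construction of Qin and Zhang~\cite{QZ}; we use it with one extra edge,
to impose a constraint rather than to create a zero. For $y=0$,
Proposition~\ref{prop-group} is close to their theorem, and we claim no novelty for
that case of it. The series and parallel calculus is standard~\cite{So}. The
iteration near $32/27$ comes from~\cite{Th,JS,GJ}. Extracting a useful gadget from a
zero is familiar in the theory of approximate counting, see~\cite{BGGS,BHR}.
The Boolean gadgets are variants of those in~\cite{Sch,Ba}.

Sections~\ref{sec-two} and~\ref{sec-count} contain the graph-theoretic,
complexity-theoretic and arithmetic preliminaries. In Section~\ref{sec-main} we
state an exact simulation theorem and deduce Theorems~\ref{thm-chrom}
and~\ref{thm-tutte} from it. Section~\ref{sec-values} studies the set $Y$, and
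Section~\ref{sec-circuits} carries out the simulation.

\section{Two-terminal graphs}\label{sec-two}

Let $G=(V,E)$ have edge weights $w_e$. For $A\subseteq E$ let $k(A)$ be the number
of components of $(V,A)$, and let $r(A):=|V|-k(A)$. Set
\[
Z_G:=\sum_{A\subseteq E}q^{k(A)}\prod_{e\in A}w_e,
\qquad \widehat Z_G:=q^{-k(E)}Z_G .
\]
Both are polynomials in $q$ and the weights. If all weights equal $v:=y-1\ne0$ and
$q=(x-1)(y-1)$, then
\begin{equation}\label{eq-tutte}
\widehat Z_G=v^{r(E)}\,T(G;x,y).
\end{equation}
For $v=-1$ one has $Z_G=P(G;q)$. If $q$ is a positive integer, then
\begin{equation}\label{eq-spin}
Z_G=\sum_{\phi:V\to\{0,\dots,q-1\}}\ \prod_{e=ab\in E}
\bigl(1+w_e[\phi(a)=\phi(b)]\bigr),
\end{equation}
where a bracket is $1$ if its content holds and $0$ otherwise. See~\cite{So} for
these facts. We shall prove polynomial identities by checking them
with~\eqref{eq-spin} for all large integers $q$. We write
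$(z)_k:=z(z-1)\cdots(z-k+1)$.

A \emph{two-terminal graph} is a connected weighted graph $H$ with two distinct
marked vertices $a,b$. Define
\[
D:=\sum_{A:\,a\not\sim b}q^{k(A)-2}\prod_{e\in A}w_e,\qquad
C:=\sum_{A:\,a\sim b}q^{k(A)-1}\prod_{e\in A}w_e,
\]
where $a\sim b$ means that $A$ connects the terminals. With the colours of $a$ and
$b$ fixed, the sum~\eqref{eq-spin} equals $D+C[\phi(a)=\phi(b)]$. If $D\ne0$, we call
$C/D$ the \emph{weight} of $H$ and $1+C/D$ its \emph{value}. Substituting $H$ for an
edge of weight $C/D$ multiplies $\widehat Z$ by the non-zero number $D$.

\begin{example}\label{ex-sp}
Values multiply under parallel composition. The series composition of weights $w$
and $w'$ has weight
\[
\frac{ww'}{q+w+w'},
\]
provided the denominator is not zero.
\end{example}

\begin{example}\label{ex-clique}
Join two non-adjacent terminals to every vertex of a complete graph on $k\ge1$
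vertices, and give all edges weight $-1$. Then $D=(q-2)_k$ and $D+C=(q-1)_k$. If $q$
is not a positive integer, the value is $(q-1)/(q-k-1)$.
\end{example}

For a fixed point $(x,y)$, let $Y$ consist of $1$ and the values of all two-terminal
graphs whose edges have weight $v$. It is closed under multiplication. Edges with
non-zero weights in $Y-1:=\{u-1\mid u\in Y\}$ may be used freely in our
constructions, since they can be substituted afterwards. Edges of weight $0$ are
simply omitted; this will never disconnect our graphs.

\section{Counting classes and number fields}\label{sec-count}

\subsection{Exact counting}
For a Boolean circuit $\Phi$ with $n$ inputs put
\[
\gap(\Phi):=\sum_{z\in\{0,1\}^n}(-1)^{\Phi(z)}.
\]
A $\mathsf{GapP}$ function is a difference of two $\#\mathsf P$ functions, and $\CP$
is the class of zero sets of $\mathsf{GapP}$ functions. The class $\mathsf{GapP}$
contains the integer functions computable in polynomial time, and it is closed under
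products and exponential sums. Deciding whether $\gap(\Phi)=0$ is $\CP$-complete.
We refer to~\cite{FFK}. By~\cite{Toda,Tor} the polynomial hierarchy is contained in
$\mathsf{NP}^{\CP}$, which gives the collapse mentioned in the Introduction.

\begin{lem}\label{lem-upper}
If $(x,y)$ is algebraic, then $\Zero(x,y)\in\CP$. Otherwise $\Zero(x,y)\in\mathsf P$.
\end{lem}

\begin{proof}
In the first case choose an integer $d\ge1$ such that $dx$ and $dy$ are algebraic
integers. Every summand of
\[
d^{|E|}T(G;x,y)=\sum_{A\subseteq E}d^{|E|}(x-1)^{r(E)-r(A)}(y-1)^{|A|-r(A)}
\]
is an algebraic integer, and its coordinates in a fixed integral basis of $\Q(x,y)$
are computable in polynomial time. So the coordinates of the sum are $\mathsf{GapP}$
functions, and so is the sum of their squares.

In the second case the ideal of $\Q[X_1,X_2]$ vanishing at $(x,y)$ is zero or is
generated by an irreducible polynomial $f$. The Tutte polynomial of a connected
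matroid is irreducible over $\Q$ by~\cite{MMN}. Hence the Tutte polynomial of a
vanishing block is a scalar multiple of $f$. Its two degrees are the rank and the
nullity of the block, so only finitely many blocks vanish. Since $T(G;x,y)$ is the
product of the contributions of the loops, the bridges and the blocks of $G$, the
problem is in $\mathsf P$.
\end{proof}

\subsection{Multiplicative subsets of number fields}
For a subset $S$ of a number field, let $\langle S\rangle$ be the set of finite sums
of elements of $S$, with repetitions allowed.

\begin{lem}\label{lem-cone}
Let $K$ be a number field, and let $Y\subseteq K$ be a multiplicatively closed set
that contains $0$ and $1$ and spans $K$ over $\Q$. Suppose that
\begin{enumerate}
\item[(a)] for every embedding $\s:K\to\C$ there is $u\in Y$ with $|\s(u)|>1$;
\item[(b)] for every embedding $\s:K\to\R$ there is $u\in Y$ with $\s(u)<0$.
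\end{enumerate}
Then $\langle Y\rangle=\langle Y-1\rangle=\Z[Y]$.
\end{lem}

\begin{proof}
We claim that no non-zero real linear functional on $K\otimes\R$ is bounded below on
$Y$. Suppose otherwise. Write such a functional as $\lambda=\sum_\s c_\s\s$, with
$c_{\bar\s}=\bar c_\s$, and choose it so that its support
$\Sigma:=\{\s\mid c_\s\ne0\}$ is minimal.

Let $0\ne u\in Y$. Put $\rho:=\max_{\s\in\Sigma}|\s(u)|$, and let $\Sigma_u$ be the
set of $\s\in\Sigma$ attaining the maximum. Choose $n_j\to\infty$ such that
$(\s(u)/\rho)^{n_j}\to1$ for all $\s\in\Sigma_u$. For every $z\in Y$,
\[
\rho^{-n_j}\lambda(zu^{n_j})\longrightarrow
\lambda_u(z):=\sum_{\s\in\Sigma_u}c_\s\s(z).
\]
By (a) we may first take $\rho>1$. Then $\lambda_u\ge0$ on $Y$, and minimality gives
$\lambda_u=\lambda$. Thus $\lambda\ge0$ on $Y$. The same limit now shows that
$\lambda_u\ge0$ on $Y$ for every $u\ne0$ in $Y$, so that always $\Sigma_u=\Sigma$.

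The vectors $(\s(u)/|\s(u)|)_{\s\in\Sigma}$, for $0\ne u\in Y$, form a semigroup in a
compact torus. Their closure $H$ is therefore a compact group. The function
$h\mapsto\sum c_\s h_\s$ is non-negative on $H$. It is not identically zero, because
$Y$ spans $K$. Its Haar integral is thus positive, so some character $h\mapsto h_\s$
is trivial on $H$. For this $\s$ we have $\s(Y)\subseteq[0,\infty)$. Then $\s$ is a
real embedding, contrary to~(b). This proves the claim.

Let $S$ be $Y$ or $Y-1$. By the claim, $S$ lies in no closed half-space bounded by a
hyperplane through $0$, so the convex cone it generates is $K\otimes\R$. For
$z\in\langle S\rangle$, Carath\'eodory's theorem writes $-z$ as a non-negative
combination of linearly independent elements of $S$. The coefficients are then
rational. Hence $-Nz\in\langle S\rangle$ for some $N\ge1$, and
$-z=(N-1)z-Nz\in\langle S\rangle$. So $\langle S\rangle$ is the $\Z$-span of $S$.
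Both spans contain $1$, and both equal $\Z[Y]$.
\end{proof}

\section{Main Theorems}\label{sec-main}

Call a point \emph{hard} if it satisfies the hypotheses of Theorem~\ref{thm-tutte}
and falls under case~(3). In particular a hard point is algebraic, $x\ne0$, $y\ne1$,
$q\ne1$, and some block vanishes at it. The next theorem is proved in the last two
sections.

\begin{thm}\label{thm-sim}
Let $(x,y)$ be a hard point. There is a polynomial-time algorithm that transforms a
Boolean circuit $\Phi$ into a graph $G_\Phi$ such that
\[
T(G_\Phi;x,y)=\kappa_\Phi\cdot\gap(\Phi),\qquad \kappa_\Phi\ne0 .
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm-tutte}]
Non-algebraic points are covered by Lemma~\ref{lem-upper}. If no block vanishes, then
$T(G;x,y)=0$ exactly when $y=0$ and $G$ has a loop. For $q=1$, and at the three listed
points, $T(G;x,y)$ can be evaluated in polynomial time~\cite{JVW}. This gives (1).
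In case (2), vanishing means that $G$ is not $q$-colourable, which is
$\mathsf{coNP}$-complete for $q\ge3$. Case (3) follows from Theorem~\ref{thm-sim} and
Lemma~\ref{lem-upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-chrom}]
The cases $\alpha=0,1$ are trivial. Otherwise $P(G;\alpha)$ is a non-zero multiple of
$T(G;1-\alpha,0)$, and Theorem~\ref{thm-tutte} applies with $q=\alpha$. The explicit
description of the numbers in (3) is the theorem of~\cite{QZ} quoted in the
Introduction.
\end{proof}

\begin{example}
It is $\CP$-complete to decide whether $q^2+1$ divides $P(G;q)$. This holds for simple
graphs, since parallel edges do not affect $P$. Hard points can also be rational.
Two parallel edges have Tutte polynomial $x+y$, so $\Zero(2,-2)$ is $\CP$-complete.
\end{example}

\section{The set of values}\label{sec-values}

From now on $(x,y)$ is a hard point, $v=y-1$, and $K:=\Q(x,y)=\Q(q,y)$.

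\begin{lem}\label{lem-zero}
We have $0\in Y$. If $y\ne0$, then also $1-q\in Y$.
\end{lem}

\begin{proof}
Since $y\in Y$, we may assume $y\ne0$. Take a connected graph $G$ with
$T(G;x,y)=0$ and as few edges as possible. As $xy\neq0$, it is a block. Delete an edge
$e$, and regard the rest as a two-terminal graph $H$ whose terminals are the ends of
$e$. By minimality and~\eqref{eq-tutte},
\[
\widehat Z_H=qD+C\ne0,\qquad \widehat Z_G=(q+v)D+yC=0 .
\]
If $D$ were zero, then $C$ would be zero too, which is impossible. Hence $H$ has weight
$w=-(q+v)/y$ and value $(1-q)/y$. In parallel with an edge it has value $1-q$.
Moreover $w\ne0$, because $q+v=xv\ne0$, and $q+v+w=-vw$. So $H$ in series with an
edge has weight $-1$, that is, value $0$.
\end{proof}

\begin{lem}\label{lem-large}
Suppose $q$ is not a positive integer. Then $Y$ satisfies conditions {\rm(a)} and
{\rm(b)} of Lemma~\ref{lem-cone}.
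\end{lem}

\begin{proof}
Fix an embedding of $K$ in $\C$ and suppress it from the notation. Edges of weight
$-1$ are available by Lemma~\ref{lem-zero}.

\smallskip
\emph{Non-real embeddings.} Put $u:=0$ if $q\notin\R$. Otherwise put $u:=y$, which is
then non-real. Start from the graph of Example~\ref{ex-clique}. Add $m$ internally
disjoint paths between the terminals, each with $n$ edges of weight $-1$. Join every
inner vertex of these paths to every vertex of the clique by an edge of weight $u-1$.

To compute the value, let $q$ be a large integer and fix the colours of the clique.
Call the other $q-k$ colours free; the terminals must have free colours. The transfer
matrix of a path is $(J-I)\Delta$, where $J$ is the all-ones matrix and $\Delta$ is
diagonal, with entries $1$ on the free colours and $u$ on the others. It acts by $-1$
on the functions of sum zero supported on the free colours. On the span of the
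indicator functions of the free and of the non-free colours it acts by
\[
M=\begin{pmatrix}q-k-1&ku\\ q-k&(k-1)u\end{pmatrix}.
\]
So one path contributes
\[
d_n:=\frac{(M^n)_{11}-(-1)^n}{q-k}
\]
if the terminals have different colours, and $d_n+(-1)^n$ if they have the same colour.
Return now to the given $q$. If $d_n\ne0$, the value of our graph is
\begin{equation}\label{eq-cone}
\frac{q-1}{q-k-1}\Bigl(1+\frac{(-1)^n}{d_n}\Bigr)^m .
\end{equation}

For fixed large $k$ we have $(M^n)_{11}\sim c\theta^n$ as $n\to\infty$, with $c\ne0$,
$\theta\notin\R$ and $|\theta|>1$. For $u=0$ this is clear, with $\theta=q-k-1$. For
$u=y$, the matrix $M/k$ tends, as $k\to\infty$, to
$\left(\begin{smallmatrix}-1&y\\-1&y\end{smallmatrix}\right)$. This limit has
eigenvalues $0$ and $y-1\notin\R$, and the spectral projection for $y-1$ has upper left
entry $1/(1-y)\ne0$. The assertion follows by continuity.

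Thus $(-1)^n/d_n\sim c'(-\theta)^{-n}$ with $c'\ne0$. Since $\theta$ is not real, the
argument of $c'(-\theta)^{-n}$ lies in $[-\pi/3,\pi/3]$ for infinitely many $n$. For a
large such $n$ the bracket in~\eqref{eq-cone} has modulus greater than $1$. Taking $m$
large proves (a).

\smallskip
\emph{Real embeddings, condition }(a). If $q>2$, use the value $(q-1)/(q-2)$ of
Example~\ref{ex-clique}.

Suppose $q\le32/27$. Then $y\ne0$. Indeed, for $y=0$ the number $q$ is a chromatic
root, it differs from $1$, and it differs from $0$ because $T(B;1,0)>0$ for every
block; so $q>32/27$ by Jackson's theorem. As the point is not exceptional, $|y|>1$ or
$|x|>1$. In the first case there is nothing to prove. In the second case $q\ne0$. If
$q<0$, use $1-q\in Y$. If $q>0$, two edges in series have value $1+q/(x^2-1)>1$.

It remains to treat $32/27<q<2$. Two copies of a graph of value $u\ne1-q/2$ in series
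have value
\[
g(u):=1+\frac{(u-1)^2}{2u+q-2}=\frac{u^2+q-1}{2u+q-2}.
\]
Let $I:=[0,1-q/2)$. For $u=s^2\in I$ with $s\ge0$ we have $g(u)<0$ and
\[
|g(u)|-s=\frac{(s+1)(s^3+s^2-s+q-1)}{2-q-2u}\ge q-\frac{32}{27},
\]
because $s^3+s^2-s\ge-5/27$. Hence the iteration $u\mapsto g(u)^2$ leaves $I$ after a
bounded number of steps. The set $Y\cap I$ is infinite, since it contains all large
even powers of $(q-1)/(q-3)\in(-1,0)$. As $g^2$ is a non-constant rational function,
only finitely many starting points leave $I$ at $1$ or at $1-q/2$. So $Y$ contains some
$u>1-q/2$ with $u\ne1$, and then $g(u)>1$.

\smallskip
\emph{Real embeddings, condition }(b). If $q>1$, use Example~\ref{ex-clique} with
$k>q-1$. If $q<1$, note that by (a) the set $Y-1$ contains arbitrarily large positive
weights $w$. In series with the weight $-1$ they give the value $(q-1)/(q-1+w)$, which
is negative for large $w$.
\end{proof}

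\begin{prop}\label{prop-group}
Suppose $q$ is not a positive integer. Then $-1\in\langle Y\rangle$ and
$4-q\in\langle Y-1\rangle$.
\end{prop}

\begin{proof}
The $\Q$-span of $Y$ is a subring of $K$, hence a subfield. It contains $y$ and
$(q-1)/(q-2)$, so it equals $K$. By Lemmas~\ref{lem-cone}, \ref{lem-zero}
and~\ref{lem-large}, it suffices to show that $q\in\Z[Y]$. If $y\ne0$, this follows
from $1-q\in Y$. If $y=0$, then $q$ is a chromatic root, so $q-2$ satisfies a monic
integer equation, of degree $d$ say. Dividing that equation by $(q-2)^{d-1}$ gives
$q-2\in\Z[1/(q-2)]$. Finally $1/(q-2)=(q-1)/(q-2)-1$ lies in $\Z[Y]$.
\end{proof}

\section{Colourings and circuits}\label{sec-circuits}

\subsection{Reduction to three colours}
Fix a finite set $Y_0\subseteq Y$. A \emph{list instance} $\Lambda$ consists of a graph
on a vertex set $U$, a list $L(u)\subseteq\{0,1,2\}$ for each $u\in U$, and a number
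$\mu_u\in Y_0$ for each $u\in U$. Put
\[
W(\Lambda):=\sum_\phi\ \prod_{u:\,\phi(u)=1}\mu_u ,
\]
where $\phi$ runs over the proper colourings with $\phi(u)\in L(u)$ for all $u$.

\begin{prop}\label{prop-list}
Suppose $q\ne2$. From $\Lambda$ one can construct in polynomial time a graph $G$ such
that $T(G;x,y)=\kappa\,W(\Lambda)$ with $\kappa\neq0$.
\end{prop}

\begin{proof}
Give the edges of $\Lambda$ weight $-1$. Add a clique $c_0,\dots,c_{N-1}$ with edges of
weight $-1$, where $N\ge3$ is chosen below. Join each $u\in U$ to every $c_i$ with
$i\notin L(u)$ by an edge of weight $-1$, and to $c_1$ by an edge of weight $\mu_u-1$.

If $q$ is an integer $\ge3$, take $N:=q$. By~\eqref{eq-spin} the resulting weighted
graph has $Z=q!\,W(\Lambda)$.

Otherwise $q$ is not a positive integer. By Proposition~\ref{prop-group} we can fix $N$
and weights $w_0,\dots,w_{N-1}\in Y-1$, independent of $\Lambda$, such that
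\[
w_0=w_1=w_2=-1,\qquad w_3+\dots+w_{N-1}=4-q .
\]
For each $u\in U$ add a vertex $s_u$. Join it to $u$ with weight $-1$, and to each
$c_i$ with weight $w_i$. The graph is now connected.

Keep the weights fixed and let $q$ be a large integer for a moment. Up to the factor
$(q)_N$ we may assume that $c_i$ has colour $i$. Put $w_i:=0$ for $i\ge N$. Summing over
the colour of $s_u$ gives the factor
\[
\sum_{j\ne\phi(u)}(1+w_j)=\eta-w_{\phi(u)},\qquad
\eta:=q-1+\sum_{i<N}w_i .
\]
Group the colourings of $U$ according to the set $U'$ of vertices with colour $\ge N$,
the colouring of $U\setminus U'$, and the partition of $U'$ into colour classes. A group
with $j$ classes contributes $(q-N)_j\,\eta^{|U'|}$ times a number independent of $q$.
The groups with $U'=\emptyset$ contribute exactly $W(\Lambda)$, because
$-w_0=-w_1=-w_2=1$, up to a polynomial multiple of $\eta$. We obtain the polynomial
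identity
\[
\widehat Z=(q-1)_{N-1}\bigl(W(\Lambda)+\eta\,R(q)\bigr)
\]
for some polynomial $R$. At the given value of $q$ we have $\eta=0$ and
$(q-1)_{N-1}\ne0$.

In both cases only a fixed finite set of weights from $Y-1$ occurs. Substitute a fixed
two-terminal graph for each of them, and apply~\eqref{eq-tutte}.
\end{proof}

\subsection{Boolean constraints}
Write $\bar u:=1-u$, and let $R_3(u_0,u_1,u_2)$ be the Boolean relation
$u_0+u_1+u_2=1$. For given $u,u'\in\{0,1\}$, the system
\begin{equation}\label{eq-and}
R_3(z,a,\bar u),\qquad R_3(z,b,\bar u'),\qquad R_3(a,b,c)
\end{equation}
has exactly one solution $(z,a,b,c)$, and in it $z=uu'$. Hence a circuit can be written
in polynomial time as a system of negations and relations $R_3$ in which every input has
exactly one extension. The output can be forced to be $1$ by
$R_3(z,\bar z,\bar z)$.

\begin{lem}\label{lem-bool}
Regard vertices with list $\{0,1\}$ as Boolean variables. Negation and $R_3$ can be
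imposed by adding edges and vertices with lists, in such a way that every satisfying
assignment extends to exactly one proper list colouring and no other assignment extends.
\end{lem}

\begin{proof}
An edge between two vertices with the same two-element list forces opposite colours.
This gives negation. Suppose $f$ and $g$ have different two-element lists, with common
colour $c$. Add vertices $f'$ and $g'$ with the lists of $f$ and $g$, and form the cycle
$f,g,g',f'$. It has two colourings, and it forces exactly one of $f,g$ to have colour
$c$. So the choice made at any vertex with a two-element list can be copied to a Boolean
variable, with or without negation.

Now take a vertex $s$ with list $\{0,1,2\}=\Z/3\Z$. For each $i\in\Z/3\Z$ add a triangle
$s,f_i,g_i$, where $L(f_i)=\{i,i+1\}$ and $L(g_i)=\{i+1,i+2\}$. The possible colourings
of $(s,f_i,g_i)$ are
\[
(i,\,i+1,\,i+2),\qquad(i+1,\,i,\,i+2),\qquad(i+2,\,i,\,i+1).
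\]
Thus the colour of $s$ determines all the others, and $f_i$ has colour $i+1$ exactly
when $s$ has colour $i$. Copying these three conditions to $u_0,u_1,u_2$ imposes $R_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sim}]
Suppose first that $q\ne2$. There are $y_1,\dots,y_n\in Y$ and an integer $m\ge1$ with
\[
y_1+\dots+y_n=-m .
\]
If $q$ is not a positive integer, this is Proposition~\ref{prop-group}. If $q$ is an
integer $\ge3$, then $y\ne0$ because the point is hard, and Lemma~\ref{lem-zero} lets us
take $n=1$ and $y_1=1-q$.

To the inputs of $\Phi$ add Boolean variables $t_1,\dots,t_{n+m}$. Require that exactly
one $t_j$ equals $1$, and that its index satisfies $j\le n$ if and only if $\Phi$
accepts. These conditions are checked by a circuit. By~\eqref{eq-and} and
Lemma~\ref{lem-bool} there is a list instance $\Lambda$ whose colourings correspond
bijectively to their solutions. Put $\mu_{t_j}:=y_j$ for $j\le n$, and $\mu_u:=1$ for all
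other vertices. An accepted input contributes $-m$ to $W(\Lambda)$, and a rejected input
contributes $m$. Thus $W(\Lambda)=m\gap(\Phi)$, and Proposition~\ref{prop-list} finishes
this case.

Now let $q=2$. Since the point is hard, $y\ne0$ and $y^4\ne1$; note that $y=-1$ would
give $x=0$. By Lemma~\ref{lem-zero}, $Y$ contains $0$, $-1$ and $y$. The colours
in~\eqref{eq-spin} are already Boolean, and up to a factor $2$ we may give a reference
vertex the colour $0$.

An edge of value $0$ imposes negation. Edges from a variable $u$, or from its negation,
to the reference vertex give the factors $(-1)^u$ and $y^{\pm u}$, up to non-zero
constants. Put $\nu:=y^2$. The identity
\[
y^{[u=u']}\,y^{u}\,y^{u'}=y\,\nu^{uu'}
\]
shows that the factor $\nu^{uu'}$ is available as well. Let $\ell:=u_0+u_1+u_2$. For an
integer $j$, one auxiliary variable $s$ therefore produces the factor
\[
\sum_{s\in\{0,1\}}(-1)^s\nu^{s(\ell-j)}=1-\nu^{\ell-j}.
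\]
The product of these factors over $j\in\{0,2,3\}$ vanishes for $\ell\ne1$. For $\ell=1$
it equals $(1-\nu)(1-\nu^{-1})(1-\nu^{-2})$, which is not zero because $\nu^2\ne1$. So
$R_3$ can be imposed, at the cost of a non-zero constant. Encode $\Phi$
using~\eqref{eq-and}, and attach the factor $(-1)^z$ to its output $z$. The resulting
partition function is a non-zero multiple of $\gap(\Phi)$. Substitution
and~\eqref{eq-tutte} complete the proof.
\end{proof}

\end{document}
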